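\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gric}{\mathrm{GRic}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\on{div}}
\newcommand{\tr}{\on{Tr}}
\newcommand{\ad}{\on{ad}}
\newcommand{\bw}{{\textstyle\bigwedge}}

\title[Ordinary connections and PL T-duality]{Ordinary connections, Poisson-Lie T-duality, and supergravity equations}
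\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v Severa and Valach proved, for arbitrary Courant algebroids, that Poisson-Lie T-duality with spectators and gauging respects the generalized Ricci flow, the string background equations and the type II supergravity equations. We give a shorter, self-contained proof. We express the objects in these equations through an ordinary metric connection and check that they do not depend on it. The flat connection of a frame then yields the duality, and the Levi-Civita connection yields the classical equations. The argument also covers dressing cosets with no invariant complement, a case which they left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The one-loop renormalization of a 2-dimensional $\sigma$-model, with target metric $g$, closed 3-form $H$ and dilaton $\phi$, is governed by the tensors \cite{CFMP}
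\begin{equation}\label{beta}
\begin{aligned}
\beta_{ij}&=R_{ij}+2\nabla_i\nabla_j\phi-\tfrac12\nabla^kH_{kij}+(\nabla^k\phi)H_{kij}-\tfrac14H_{ikl}H_j{}^{kl},\\
\beta_\phi&=R+4\Delta\phi-4|d\phi|^2-\tfrac1{12}H_{ijk}H^{ijk}.
\end{aligned}
\end{equation}
Poisson-Lie (PL) T-duality \cite{KS1,KS2} relates $\sigma$-models whose targets may look very different. In the language of Courant algebroids (CAs), dual targets arise from a single CA by a pullback followed by a reduction \cite{Se,SV}.

The main theorem of \v Severa and Valach \cite[Theorems 5.19, 5.20, 7.2]{SV} says that this operation respects the renormalization group flow, the string background equations and the type II supergravity (SUGRA) equations. These equations involve three objects that exist on any CA: a Ricci tensor $\gric$, a scalar curvature $\cR$ and a Dirac operator $D$. A proof has to show that the three are well defined, that they become the classical objects on an exact CA, and that they survive pullback and reduction.

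Most of the work lies in the first two tasks, and in \cite{SV} each object has its own theory. For $\gric$ it is the derivation attached to a divergence, together with the bracket description of connections with skew torsion. For $\cR$ it is a Laplacian on half-densities, which is tied to the background equations by varying an action functional. For $D$ it is a filtered quantization of a graded symplectic manifold. The compatibility of $D$ with reduction is left there to inspection.

We replace these theories by one device. An ordinary metric connection on the vector bundle $E$ has a torsion 3-form $T$ and a 1-form $\theta$, and each of the three objects has a short expression in $T$, $\theta$ and the curvature. A few lines of calculation show that the connection does not matter (Propositions \ref{p:ric}, \ref{p:R} and \ref{p:D}). Taking the Levi-Civita connection, we read off \eqref{beta} and the twisted de Rham differential. Taking the flat connection of a frame, we read off the definitions of \cite{SV}. The duality (Theorems \ref{t:main} and \ref{t:II}) then follows from a choice of frame. We do not need, and do not reprove, the variational principle of \cite{SV}.

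Special cases of the theorem were known before \cite{SV}; see \cite{VKS,SS,SV0,JV}. The approaches of \cite{SV0,JV,GF2} use generalized connections with constrained torsion, which have to be constructed and are not unique. Our connection is subject to no torsion constraint. Later treatments use double field theory \cite{Sa,BHPZ} or relations between CAs \cite{DMS1,DMS2}. For dressing cosets, the Ramond-Ramond equation is left unproved in \cite{Sa}, and \cite{BHPZ} concerns the NS-NS sector.

Several ingredients are borrowed. The strategy of comparing natural formulas under pullback and reduction is that of \cite{SV}, and Section \ref{s:PL} stays close to it. The torsion $T$ is due to Alekseev--Xu \cite{AX} and Gualtieri \cite{Gu}, and building $D$ from a connection and its torsion goes back to \cite{AX}. The use of a divergence as a dilaton is from \cite{GF2}, and $\theta$ is the dilaton torsion of double field theory (see \cite{BHPZ}). Auxiliary ordinary connections on CAs appear, for other purposes, in \cite{Ro,ABD,CHJLS}. The calculation closest to Proposition \ref{p:ric} is the one made in \cite{CPR} for torsion of pure type. The frame formulas are those of the flux formulation \cite{GMNP}. Our frame for the reduction resembles that of \cite{PS,BHPZ}, and our grading of spinors is the ghost number of \cite{KoS}.

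Section \ref{s:CA} introduces $T$ and $\theta$, and Section \ref{s:curv} treats $\gric$ and $\cR$. The theorem is proved in Section \ref{s:PL} without Ramond-Ramond fields and in Section \ref{s:II} with them. Section \ref{s:W} is a supplement. It answers the question of \cite[Remark 5.21]{SV} for pullbacks along surjective maps, the case relevant to $\sigma$-models.

\section{Courant algebroids and connections}\label{s:CA}

This section fixes the notation and describes the only tool that we use.

\subsection{Pseudometrics, divergences and frames}
A \emph{Courant algebroid} \cite{LWX} consists of a vector bundle $E\to M$, a non-degenerate symmetric pairing $\la,\ra$, an anchor $\rho:E\to TM$ and an $\R$-bilinear bracket on $\Gamma(E)$. With $u\cdot f:=\rho(u)f$, the axioms are
\begin{gather*}
[u,[v,w]]=[[u,v],w]+[v,[u,w]],\qquad [u,fv]=f[u,v]+(u\cdot f)v,\\
u\cdot\la v,w\ra=\la[u,v],w\ra+\la v,[u,w]\ra,\qquad \la[u,v]+[v,u],w\ra=w\cdot\la u,v\ra.
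\end{gather*}
The first two imply $\rho[u,v]=[\rho u,\rho v]$.

A \emph{generalized pseudometric} is a subbundle $V_+\subset E$ on which the pairing is non-degenerate. Thus $E=V_+\oplus V_-$ with $V_-=V_+^\perp$, and we write $u=u_++u_-$. A \emph{divergence} is a linear map $\dv:\Gamma(E)\to C^\infty(M)$ with $\dv(fu)=f\dv u+u\cdot f$. A positive density $\mu$ gives the divergence $\dv_\mu u=\mu^{-1}L_{\rho(u)}\mu$. We fix $V_+$ and $\dv$, and identify $E^*$ with $E$.

By a \emph{frame} we mean a local basis $e_\alpha$ with constant $\la e_\alpha,e_\beta\ra$, made of a basis $e_a$ of $V_+$ and a basis $e_{\bar a}$ of $V_-$. Indices are raised with $\la,\ra$, repeated indices are summed, and $c_{\alpha\beta\gamma}:=\la[e_\alpha,e_\beta],e_\gamma\ra$.

\subsection{Torsion of an ordinary connection}
By a \emph{connection} we mean an ordinary linear connection on $E\to M$ which preserves $\la,\ra$ and $V_\pm$. Connections form a non-empty affine space. We abbreviate $\nabla_u:=\nabla_{\rho(u)}$ and $\nabla_\alpha:=\nabla_{e_\alpha}$.

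\begin{defn}
For a connection $\nabla$, for $u,v,w\in\Gamma(E)$ and $x\in\Gamma(V_+)$, put
\begin{align*}
T(u,v,w)&=\la[u,v]-\nabla_uv+\nabla_vu,w\ra-\la\nabla_wu,v\ra,\\
\theta(u)&=\dv u-\la\nabla_\alpha u,e^\alpha\ra,\\
\ric(x,u)&=\la(\nabla_c\nabla_u-\nabla_u\nabla_c-\nabla_{[e_c,u]})x,e^c\ra.
\end{align*}
\end{defn}

All three are tensors. Indeed, $T$ is $C^\infty(M)$-linear in $w$, skew in $v,w$ by the third axiom, and skew in $u,v$ by the fourth, so it is a 3-form. Next, $\theta$ is a difference of two divergences. Finally, $\ric$ is a trace of the usual curvature of $\nabla$, since $\rho$ preserves brackets. We write $T(u,v)$ for the section $T(u,v,\cdot)$ of $E$.

Two choices of $\nabla$ will be used.

\begin{example}\label{e:flat}
A frame defines a local connection by $\nabla e_\alpha=0$. For this connection
$$T_{\alpha\beta\gamma}=c_{\alpha\beta\gamma},\qquad\theta_\alpha=\dv e_\alpha,\qquad\ric=0.$$
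In particular, $c_{\alpha\beta\gamma}$ is totally skew.
\end{example}

\begin{example}\label{e:LC}
A pseudo-Riemannian metric $g$ and a closed 3-form $H$ define the \emph{exact} CA $E=TM\oplus T^*M$, with $\la X+\xi,Y+\eta\ra=\xi(Y)+\eta(X)$ and
$$[X+\xi,Y+\eta]=[X,Y]+L_X\eta-\iota_Yd\xi+H(X,Y,\cdot).$$
Here $V_\pm$ is the graph of $\pm g$. Let $\nabla$ be the Levi-Civita connection. Since it is torsion-free,
$$L_X\eta-\iota_Yd\xi=\nabla_X\eta-\nabla_Y\xi+\eta(\nabla X)+(\nabla\xi)(Y).$$
Hence $T=\rho^*H$. Moreover $\theta=\dv-\dv_{\mu_g}$, where $\mu_g$ is the metric density, and $\ric(x,u)=\ric_g(\rho x,\rho u)$. A dilaton $\phi$ corresponds to $\dv=\dv_{e^{-2\phi}\mu_g}$, that is, to $\theta=-2\,d\phi$.
\end{example}

Given $\nabla$ and $p\in M$, radial parallel transport produces a frame with $\nabla e_\alpha=0$ at $p$. We call it \emph{normal at $p$}. At that point $c_{\alpha\beta\gamma}=T_{\alpha\beta\gamma}$ and $\dv e_\alpha=\theta_\alpha$.

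We shall also move along lines $\nabla+tA$ of connections, and denote $d/dt|_{t=0}$ by a dot. The tensor $A_{\alpha\beta\gamma}:=\la A(\rho e_\alpha)e_\beta,e_\gamma\ra$ is skew in $\beta,\gamma$, and $A_{\alpha b\bar c}=0$. The definitions give
\begin{equation}\label{var}
\dot T_{\alpha\beta\gamma}=-A_{\alpha\beta\gamma}-A_{\beta\gamma\alpha}-A_{\gamma\alpha\beta},\qquad\dot\theta_\gamma=A^\beta{}_{\beta\gamma}.
\end{equation}

\section{Generalized Ricci tensor and scalar curvature}\label{s:curv}

In this section we express the two curvatures of $(V_+,\dv)$ through an arbitrary connection.

\subsection{The Ricci tensor}
The \emph{generalized Ricci tensor} is defined in \cite{SV}, for $x\in\Gamma(V_+)$ and $y\in\Gamma(V_-)$, as
\begin{equation}\label{gric}
\gric(x,y)=\dv[y,x]_+-y\cdot\dv x-\la[[e_c,y]_-,x],e^c\ra.
\end{equation}
The last term is the trace of the bundle map $[[\,\cdot\,,y]_-,x]_+:V_+\to V_+$, so it does not depend on the frame.

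\begin{prop}\label{p:ric}
$\gric$ is a tensor, and for every connection
\begin{equation}\label{ricT}
\gric_{a\bar b}=\ric_{a\bar b}-\nabla_{\bar b}\theta_a+(\nabla^c+\theta^c)T_{\bar bac}+T_{ac\bar d}\,T_{\bar b}{}^{c\bar d}.
\end{equation}
\end{prop}
\begin{proof}
Since $\la\nabla y,x\ra=0$, we have $[y,x]=-[x,y]=\nabla_yx-\nabla_xy+T(y,x)$. We compute at a point $p$, in a frame normal at $p$. There
$$z_c:=[e_c,y]_-=[e_c,y]-T(e_c,y)_+=\nabla_cy+T(e_c,y)_-.$$
The three terms of \eqref{gric} are
\begin{align*}
\dv[y,x]_+&=\la\nabla_c\nabla_yx,e^c\ra+\theta(\nabla_yx)+e^c\cdot T(y,x,e_c)+\theta^c\,T(y,x,e_c),\\
y\cdot\dv x&=\la\nabla_y\nabla_cx,e^c\ra+y\cdot\theta(x),\\
\la[z_c,x],e^c\ra&=\la\nabla_{z_c}x,e^c\ra+T(z_c,x,e^c)\\
&=\la\nabla_{[e_c,y]}x,e^c\ra+T(y,\nabla_cx,e^c)\\
&\qquad+T(\nabla_cy,x,e^c)-T(x,e_c,e_{\bar d})\,T(y,e^c,e^{\bar d}).
\end{align*}
In the last step we put the first expression for $z_c$ into $\nabla_{z_c}$ and the second into $T$. Subtracting the second and third terms from the first gives the right side of \eqref{ricT}, evaluated on $x$ and $y$.
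\end{proof}

\subsection{The scalar curvature}

\begin{prop}\label{p:R}
The following function does not depend on the connection:
\begin{equation}\label{RT}
\cR=\bigl(2\dv\theta_+-\theta_a\theta^a\bigr)-\ric_a{}^a-\bigl(\tfrac16T_{abc}T^{abc}+\tfrac12T_{ab\bar c}T^{ab\bar c}\bigr).
\end{equation}
\end{prop}
\begin{proof}
Connections form an affine space, so it is enough to show that $\dot\cR=0$ for all $\nabla$ and $A$. We compute at $p$, in a frame normal at $p$ for $\nabla$. By \eqref{var}, the derivatives of the three groups of terms are
\begin{align*}
2\dv\dot\theta_+-2\theta^a\dot\theta_a&=2\nabla^a\dot\theta_a,\\
e_a\cdot A_b{}^{ba}-e_b\cdot A_a{}^{ba}-T_{ab}{}^\gamma A_\gamma{}^{ba}&=2\nabla^a\dot\theta_a+T^{ab\gamma}A_{\gamma ab},\\
\tfrac13T^{abc}\dot T_{abc}+T^{ab\bar c}\dot T_{ab\bar c}&=-T^{ab\gamma}A_{\gamma ab}.
\end{align*}
The first is the sum of the other two.
\end{proof}

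\subsection{The two special connections}
For the connection of Example \ref{e:flat}, formulas \eqref{ricT} and \eqref{RT} read
\begin{equation}\label{frame}
\begin{aligned}
\gric_{a\bar b}&=-e_{\bar b}\cdot\dv e_a+e^c\cdot c_{\bar bac}+(\dv e^c)\,c_{\bar bac}+c_{ac\bar d}\,c_{\bar b}{}^{c\bar d},\\
\cR&=2e^a\cdot\dv e_a+(\dv e^a)(\dv e_a)-\tfrac16c_{abc}c^{abc}-\tfrac12c_{ab\bar c}c^{ab\bar c}.
\end{aligned}
\end{equation}
They hold in every frame. The second is the formula for the \emph{generalized scalar curvature} in \cite[\S4.4]{SV}, so our $\cR$ agrees with theirs.

As a map $V_+\to V_-$, the tensor $\gric$ is a tangent vector to the space of pseudometrics. The resulting vector field, with $\dv$ fixed, generates the \emph{generalized Ricci flow}. The \emph{generalized string background equations} are $\gric=0$ and $\cR=0$.

\begin{example}\label{e:beta}
Take the connection of Example \ref{e:LC}, with $\theta=-2\,d\phi$. The anchor identifies the pairing on $V_\pm$ with $\pm2g$. A contraction over $V_\pm$ is therefore $\pm\frac12$ times the contraction with $g$. Term by term, \eqref{ricT} and \eqref{RT} become
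\begin{align*}
\gric(\partial_i+g\partial_i,\partial_j-g\partial_j)&=\beta_{ij},\\
\cR=-2\Delta\phi+2|d\phi|^2-\tfrac12R+\bigl(\tfrac1{16}-\tfrac1{48}\bigr)H_{ijk}H^{ijk}&=-\tfrac12\beta_\phi.
\end{align*}
This recovers the renormalization group flow and the usual background equations. For the heterotic interpretation on transitive CAs, see \cite{GF1}.
\end{example}

\section{Poisson-Lie T-duality}\label{s:PL}

We recall the setting of \cite{SV} and deduce the duality from \eqref{frame}.

\subsection{Pullbacks}
Let $\tau:M'\to M$ be a smooth map. A \emph{CA-pullback} of $E$ is a CA structure on $\tau^*E$ such that $\tau^*:\Gamma(E)\to\Gamma(\tau^*E)$ preserves pairings and brackets, and $\rho(\tau^*u)$ is $\tau$-related to $\rho(u)$. It carries the pseudometric $\tau^*V_+$ and the divergence $\tau^*\dv$ determined by $\tau^*u\mapsto\tau^*(\dv u)$.

\subsection{Equivariant CAs and their reduction}\label{s:red}
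Let $\s$ be a Lie algebra. We call $E$ \emph{$\s$-equivariant} if it comes with a bracket-preserving linear map $\chi:\s\to\Gamma(E)$ which is injective at each point and whose image spans an isotropic subbundle $J$. Then $s\in\s$ acts by the derivation $[\chi(s),\cdot\,]$. We fix a basis $s_i$ of $\s$ and put $\chi_i=\chi(s_i)$.

A pseudometric is \emph{admissible} if it is $\s$-invariant and $V_+\subset J^\perp$. A divergence is \emph{equivariant} if
\begin{equation}\label{eqdiv}
\chi(s)\cdot\dv u=\dv[\chi(s),u],\qquad\dv\chi(s)=-\tr\ad_s.
\end{equation}
By the Leibniz rule, these conditions pass to CA-pullbacks. For a section $u=f^i\chi_i$ of $J$, the second condition in \eqref{eqdiv} gives
\begin{equation}\label{divJ}
\dv u=\chi_i\cdot f^i-f^i\tr\ad_{s_i}=\tr\bigl(s\mapsto\chi^{-1}[\chi(s),u]\bigr).
\end{equation}

Call $u\in\Gamma(J^\perp)$ \emph{basic} if $[\chi_i,u]=0$ for all $i$. Suppose that the action integrates to an action of a connected group $\mathsf S$, free and proper on $M$, and let $\pi:M\to M/\mathsf S$ be the projection. The \emph{reduction} of $E$ \cite{BCG,Se} is the CA $\tilde E=(J^\perp/J)/\mathsf S$ over $M/\mathsf S$. Its sections are the basic sections modulo those with values in $J$, with the induced pairing, anchor and bracket.

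An admissible $V_+$ descends to a pseudometric $\tilde V_+$. An equivariant $\dv$ descends to a divergence $\widetilde\dv$. Indeed, for basic $u$ the function $\dv u$ is invariant by \eqref{eqdiv}, and it vanishes by \eqref{divJ} if $u$ has values in $J$.

Take a frame $\tilde e_\mu$ of $\tilde E$ and lift it to basic sections $e_\mu$ of $V_+$ and $V_-$. This is possible because the $V_\pm$-components of a basic section are basic. The orthogonal complement of the $e_\mu$ is a non-degenerate subbundle of $V_-$ in which $J$ is Lagrangian. We can thus complete the $e_\mu$ to a frame
\begin{equation}\label{split}
(e_\mu,\chi_i,\chi^i),\qquad\la\chi_i,\chi^j\ra=\delta_i^j,\quad\la\chi^i,\chi^j\ra=\la\chi^i,e_\mu\ra=0.
\end{equation}
From now on, $\mu,\nu,\lambda,\sigma$ label the $e_\mu$ and $i,j,k$ label the $\chi$'s. The indices $\alpha,\beta,\gamma$ still run over the whole frame. By the definition of the reduction,
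\begin{equation}\label{rel}
\pi_*\rho(e_\mu)=\rho(\tilde e_\mu),\qquad c_{\mu\nu\lambda}=\pi^*\tilde c_{\mu\nu\lambda},\qquad\dv e_\mu=\pi^*\widetilde\dv\,\tilde e_\mu.
\end{equation}
Since the $e_\mu$ are basic, we also have
\begin{equation}\label{zero}
c_{i\mu\gamma}=\la[\chi_i,e_\mu],e_\gamma\ra=0.
\end{equation}

\subsection{Ricci flow and string background equations}\label{s:setup}
Let $E$ be $\s$-equivariant, $V_+$ admissible and $\dv$ equivariant. The action on $M$ need not be free. Let $\tau^*E\to M'$ be a CA-pullback on which the action does integrate to an action of $\mathsf S$, free and proper on $M'$. The \emph{PL T-duality construction} assigns to these data the reduction $(\tilde E,\tilde V_+,\widetilde\dv)$ of $(\tau^*E,\tau^*V_+,\tau^*\dv)$. With $\pi:M'\to M'/\mathsf S$ we have $\pi^*\tilde E=\tau^*(J^\perp/J)$. The case $\s=0$ is PL T-duality with spectators, and the case $\tau=\on{id}$ is plain reduction.

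\begin{thm}[\v Severa--Valach]\label{t:main}
The tensor $\gric$ is $\s$-invariant and vanishes on $V_+\otimes J$. Moreover
\begin{equation}\label{main}
\pi^*\widetilde\gric=\tau^*\gric\big|_{V_+\otimes(V_-\cap J^\perp)},\qquad\pi^*\tilde\cR=\tau^*\cR.
\end{equation}
Consequently, the vector field $\gric$ is tangent to the space of admissible pseudometrics, and the map $V_+\mapsto\tilde V_+$ sends it to $\widetilde\gric$. If $(V_+,\dv)$ solves the generalized string background equations, then so does $(\tilde V_+,\widetilde\dv)$.
\end{thm}
\begin{proof}
Everything in \eqref{gric} is preserved by $\s$, so $\gric$ is invariant. For $y=\chi(s)$, the bracket with $y$ preserves $\Gamma(V_+)$. Hence the last term of \eqref{gric} is zero, and the first two cancel by \eqref{eqdiv}.

It suffices to prove \eqref{main} separately for a pullback and for a reduction. For a pullback, apply \eqref{frame} to the frames $e_\alpha$ and $\tau^*e_\alpha$. Each term for the second frame is the pullback of the same term for the first.

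For a reduction, apply \eqref{frame} to the frame \eqref{split}, with $e_{\bar b}$ among the $e_\mu$. The $\chi$'s occur only in the sums over a barred index. There they contribute expressions $c_{\mu\nu i}c_{\lambda\sigma}{}^i+c_{\mu\nu}{}^ic_{\lambda\sigma i}$, which vanish by \eqref{zero}. By \eqref{rel}, the remaining terms are the pullback of \eqref{frame} for the frame $\tilde e_\mu$.

The first assertion says that $\gric$ is an invariant map $V_+\to V_-\cap J^\perp$, that is, a deformation of $V_+$ among admissible pseudometrics. The induced deformation of $\tilde V_+$ is obtained by pulling this map back and reducing it modulo $J$. The last two assertions thus follow from \eqref{main}.
\end{proof}

\begin{example}
Let $E=\g$ be a quadratic Lie algebra, $\dv=0$, and $\s\subset\g$ an isotropic unimodular subalgebra. A closed subgroup $\mathsf H\subset\mathsf G$ with $\h^\perp=\h$ gives the CA-pullback $\g\times\mathsf G/\mathsf H$. If $\mathsf S$ acts freely and properly, its reduction is an exact CA over the dressing coset $\mathsf S\backslash\mathsf G/\mathsf H$. The theorem computes the curvatures of all these cosets from $\s$ and $V_+\subset\g$, without reference to $\mathsf H$.
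\end{example}

\begin{rem}
Two side conditions on the divergence are inherited as well.

First, suppose that $\tau^*\dv$ comes from a density. By \eqref{eqdiv}, the contraction of this density with all the $\rho(\tau^*\chi_i)$ is invariant, so it descends to $M'/\mathsf S$. The resulting density gives $\widetilde\dv$, because basic sections commute with the $\tau^*\chi_i$. In this case the reduced background has a true dilaton.

Second, modified SUGRA requires $\dv[x,y]-x\cdot\dv y+y\cdot\dv x=0$ for $x\in\Gamma(V_+)$ and $y\in\Gamma(V_-)$. By \eqref{gric} and the cyclicity of the trace, the left side equals $\gric_{V_-}(y,x)-\gric_{V_+}(x,y)$, so it is a tensor. Evaluating it on pulled-back sections, and then on basic ones, shows that its vanishing passes to $\tilde E$.
\end{rem}

\section{Spinors and type II SUGRAs}\label{s:II}

We now treat the Ramond-Ramond fields in the same way.

\subsection{The Dirac operator}
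We use the Clifford relation $uv+vu=\la u,v\ra$. As in \cite{SV}, we suppose that $E$ has a spin structure, with spinor bundle $\Sp$, and we give a CA-pullback the spinor bundle $\tau^*\Sp$.

A frame trivializes $\Sp$ locally, so that the $e_\alpha$ act by constant matrices and vector fields act on the components of spinors. An infinitesimal rotation $e_\beta\mapsto B_{\beta\gamma}e^\gamma$ acts on $\Sp$ by $-\frac12B_{\beta\gamma}e^\beta e^\gamma$. Hence a connection and a derivation $[u,\cdot\,]$ induce on $\Gamma(\Sp)$ the operators
$$\nabla_u=\rho(u)-\tfrac12\la\nabla_ue_\beta,e_\gamma\ra e^\beta e^\gamma,\qquad\cL_u=\rho(u)-\tfrac12\la[u,e_\beta],e_\gamma\ra e^\beta e^\gamma.$$

\begin{prop}\label{p:D}
The following operator does not depend on the connection:
$$D=e^\alpha\nabla_\alpha+\tfrac12\theta-\tfrac16T_{\alpha\beta\gamma}e^\alpha e^\beta e^\gamma.$$
\end{prop}
\begin{proof}
Put $X=A_{\alpha\beta\gamma}e^\alpha e^\beta e^\gamma$. The Clifford relation and \eqref{var} give
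$$A_{\alpha\beta\gamma}e^\gamma e^\alpha e^\beta=X-\dot\theta,\qquad A_{\alpha\beta\gamma}e^\beta e^\gamma e^\alpha=X-2\dot\theta.$$
Therefore $\dot D=-\frac12X+\frac12\dot\theta+\frac16(3X-3\dot\theta)=0$.
\end{proof}

For the connection of a frame we get
\begin{equation}\label{Dframe}
D=e^\alpha\bigl(\rho(e_\alpha)+\tfrac12\dv e_\alpha\bigr)-\tfrac16c_{\alpha\beta\gamma}e^\alpha e^\beta e^\gamma,
\end{equation}
which is the generating Dirac operator $D_{\dv}$ of \cite[\S6.3]{SV}. Anticommuting \eqref{Dframe} with $e_\alpha$ gives the Cartan formula
\begin{equation}\label{cartan}
De_\alpha+e_\alpha D=\rho(e_\alpha)+\tfrac12\dv e_\alpha-\tfrac12c_{\alpha\beta\gamma}e^\beta e^\gamma=\cL_{e_\alpha}+\tfrac12\dv e_\alpha.
\end{equation}

\begin{example}
In Example \ref{e:LC}, the parallel density $\mu_g$ identifies $\Sp$ with $\bw T^*M$, and $e^\alpha\nabla_\alpha$ becomes $d$. Thus $D=d-d\phi\wedge{}-H\wedge{}$, and $DF=0$ is the Ramond-Ramond equation $(d-H\wedge)(e^{-\phi}F)=0$. (In \cite{SV} the twisted differential is written $d+H\wedge{}$. Our sign is the one that \eqref{Dframe} gives for the bracket of Example \ref{e:LC}.)
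\end{example}

\subsection{Reduction of spinors}
Let $E$ be $\s$-equivariant, and let $\Sp_0\subset\Sp$ be the common kernel of the $\chi_i$. This is the spinor bundle of $J^\perp/J$. Indeed, take a frame with the inner products \eqref{split}. If $B\chi_i=0$ for all $i$, then $-\frac12B_{\beta\gamma}e^\beta e^\gamma$ contains no $\chi^i$, so it acts on $\Sp_0$ as $-\frac12B_{\mu\nu}e^\mu e^\nu$. The trivialization of $\Sp$ by this frame thus restricts to the trivialization of $\Sp_0$ by the frame $e_\mu$ of $J^\perp/J$.

A spinor field $F$ is \emph{basic} if
$$F\in\Gamma(\Sp_0),\qquad\cL_{\chi(s)}F=\tfrac12(\tr\ad_s)F\quad(\forall s\in\s).$$
Once $\bw^{\mathrm{top}}\s$ is trivialized by our basis, these are the spinors used in \cite[\S6.5]{SV}. In the situation of \S\ref{s:red}, we suppose that the action of $\mathsf S$ lifts to $\Sp$, and we twist the lift by $(\det\on{Ad})^{-1/2}$. The spinor bundle of $\tilde E$ is then $\tilde\Sp=\Sp_0/\mathsf S$, and the basic spinors are the pullbacks $F=\pi^*\tilde F$ of its sections.

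\begin{prop}\label{p:Dred}
In the situation of \S\ref{s:red}, $D\pi^*\tilde F=\pi^*(\tilde D\tilde F)$.
\end{prop}
\begin{proof}
We use the frame \eqref{split}. We have \eqref{zero}, and also $c_{ijk}=0$ because $J$ is isotropic. For $F\in\Gamma(\Sp_0)$ it follows that
$$\cL_{\chi_i}F=\rho(\chi_i)F+\tfrac12c_{ij}{}^k\chi_k\chi^jF=\rho(\chi_i)F+\tfrac12(\tr\ad_{s_i})F.$$
So the constant sections of $\Sp_0$ are basic, and the components of $F=\pi^*\tilde F$ are the pullbacks of those of $\tilde F$.

For this $F$, equations \eqref{cartan} and \eqref{eqdiv} give
$$\chi_iDF=(\cL_{\chi_i}+\tfrac12\dv\chi_i)F=0,$$
so $DF\in\Gamma(\Sp_0)$. Now write $\Sp=\bigoplus_{m\geq0}\Sp_m$, where $\Sp_m$ is spanned by the $\chi^{i_1}\cdots\chi^{i_m}\Sp_0$. Then $\chi^i$ has degree $1$ and $\chi_i$ has degree $-1$, while $e^\mu$ and vector fields have degree $0$.

Since both $F$ and $DF$ lie in $\Sp_0$, only the terms of degree $0$ in \eqref{Dframe} contribute to $DF$. Such a term either contains no $\chi$'s, or is a product of one $\chi^i$, one $e^\mu$ and one $\chi_j$. In the second case its coefficient vanishes by \eqref{zero}. By \eqref{rel}, the terms with no $\chi$'s add up to $\pi^*(\tilde D\tilde F)$.
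\end{proof}

\subsection{Poisson-Lie T-duality with Ramond-Ramond fields}
We return to the setting of \S\ref{s:setup}. Let $V_+$ be oriented, and put $R_{V_+}=2^{n/2}e_1\cdots e_n$ for an oriented orthonormal basis of $V_+$. Let $(\cdot,\cdot)_\s$ be the invariant spinor pairing of $J^\perp/J$, which is defined on $\Sp_0$. The \emph{equivariant generalized type II SUGRA equations} for a basic spinor $F$ are
\begin{equation}\label{sugra}
\begin{gathered}
R_{V_+}F=F,\qquad DF=0,\qquad\cR=0,\\
\gric(x,y)=\tfrac{\sqrt{-1}}{8\nu}\,(xF,yF)_\s\qquad(\forall x\in V_+,\ y\in V_-\cap J^\perp).
\end{gathered}
\end{equation}
The constant $\nu$ is $1$ in type IIA and $\sqrt{-1}$ in type IIB. For $\s=0$ these are the \emph{generalized type II SUGRA equations} of \cite{SV}. On an exact CA over a Lorentzian 10-manifold with a dilaton, they are the usual equations in the form found in \cite{CSW}.

If $F$ is basic then so is $\tau^*F$, as the formula for $\cL$ in a pulled-back frame shows. Hence $\tau^*F=\pi^*\tilde F$ for a unique $\tilde F\in\Gamma(\tilde\Sp)$.

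\begin{thm}[\v Severa--Valach]\label{t:II}
If $(V_+,\dv,F)$ solves \eqref{sugra}, then $(\tilde V_+,\widetilde\dv,\tilde F)$ solves the generalized type II SUGRA equations.
\end{thm}
\begin{proof}
Formula \eqref{Dframe} for the frames $e_\alpha$ and $\tau^*e_\alpha$ shows that $D$ commutes with $\tau^*$. Together with Proposition \ref{p:Dred}, this gives $\pi^*(\tilde D\tilde F)=\tau^*(DF)$. The curvatures are related by \eqref{main}. All other terms of \eqref{sugra} are computed pointwise in the spinor module of $J^\perp/J$. They agree because $\pi^*\tilde E=\tau^*(J^\perp/J)$ and $\pi^*\tilde\Sp=\tau^*\Sp_0$.
\end{proof}

\section{Dressing cosets without an invariant complement}\label{s:W}

The dressing cosets of \cite{KS2} start from an $\s$-invariant subbundle $W_+\subset E$ on which the pairing has kernel $J$. This is enough to define $\tilde V_+=\tau^*(W_+/J)/\mathsf S$. An admissible $V_+$ is an \emph{invariant} complement of $J$ in $W_+$, and there may be none. In \cite[Remark 5.21]{SV} it is asked whether one can do without it. One can, provided that the divergence is corrected.

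Choose any complement $V_+$ of $J$ in $W_+$. For $x\in\Gamma(V_+)$, the section $[\chi(s),x]_-$ lies in $W_+\cap V_-=J$ and is $C^\infty(M)$-linear in $x$. So we get a new divergence
$$\dv^\flat u:=\dv u-\tr\bigl(s\mapsto\chi^{-1}[\chi(s),u_+]_-\bigr).$$
It equals $\dv$ if $V_+$ is invariant. Let $\gric^\flat$ and $\cR^\flat$ be the curvatures of $(V_+,\dv^\flat)$. We continue to build $\widetilde\dv$ and $D$ from the equivariant divergence $\dv$.

\begin{thm}
Keep the setting of \S\ref{s:setup}, with $W_+$ in place of an admissible pseudometric, and let $\tau$ be surjective. Then $\gric^\flat$ vanishes on $V_+\otimes J$, and \eqref{main} holds with $\gric^\flat$ and $\cR^\flat$ on the right.

The function $\cR^\flat$ and the map $W_+/J\to W_+^\perp/J$ given by $\gric^\flat$ are $\s$-invariant and independent of the complement. This map defines a vector field on the space of the $W_+$, which $W_+\mapsto\tilde V_+$ sends to $\widetilde\gric$. Solutions of the background equations or of \eqref{sugra}, written with $\gric^\flat$ and $\cR^\flat$, give solutions on $\tilde E$.
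\end{thm}
\begin{proof}
The construction of $\dv^\flat$ commutes with pullbacks. For the first paragraph we may therefore suppose that $\tau=\on{id}$.

Lift a frame of $\tilde E$ to basic sections $e^0_\mu$. Put $e_{\bar a}=e^0_{\bar a}$, and $e_a=e_a^0+j_a$, with $j_a\in\Gamma(J)$ chosen so that $e_a\in\Gamma(V_+)$. Complete these to a frame \eqref{split}. Since $[\chi(s),e_a]=[\chi(s),j_a]$, equation \eqref{divJ} gives
$$\dv^\flat e_a=\dv e_a-\dv j_a=\pi^*\widetilde\dv\,\tilde e_a.$$
The bracket of a section of $J$ with a basic section, or with another section of $J$, lies in $\Gamma(J)$. Hence the first two relations in \eqref{rel} still hold, and $c_{i\mu\nu}=0$.

For $x=e_a$ and $y=\chi_i$, each of the three terms of \eqref{gric} now vanishes, so $\gric^\flat$ vanishes on $V_+\otimes J$. The formulas \eqref{frame} involve the divergence only on $V_+$, and the proof of \eqref{main} used \eqref{zero} only in the form $c_{i\mu\nu}=0$. That proof therefore applies unchanged.

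Return to a general surjective $\tau$. The left sides of \eqref{main} are invariant and depend only on $W_+$ and $\dv$, so the same is true of $\cR^\flat$ and of the map induced by $\gric^\flat$. The last assertions follow as in Theorems \ref{t:main} and \ref{t:II}. Here Proposition \ref{p:Dred} remains available, because $D$ does not depend on the pseudometric: one may take the admissible pseudometric $0$ in Propositions \ref{p:D} and \ref{p:Dred}.
\end{proof}

\begin{example}
Let $\mathfrak a$ have the basis $p,q$ with $[q,p]=p$. Take $E=\mathfrak a\ltimes\mathfrak a^*$, $\dv=0$, $\s=\R p$ and $W_+=\R p+\R v$, where $v=q+q^*$. Since $[p,v]=-p$, there is no invariant complement. For $V_+=\R v$ we find $\dv^\flat v=1$, so $\cR^\flat=\frac12$, whereas $\cR=0$.

The dressing coset given by $\h=\mathfrak a^*$ is a Euclidean line. As $\mathfrak a$ is not unimodular, this line carries a linear dilaton, with $|d\phi|=\frac12$. Example \ref{e:beta} gives $\tilde\cR=2|d\phi|^2=\frac12$, in agreement with the theorem. The correction therefore cannot be omitted.
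\end{example}

\end{document}
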